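\documentclass[12pt]{article}

\usepackage[reqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{conjecture}{Conjecture}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\Z}{\mathbb{Z}}

\title{No Laplacian Perfect State Transfer across Small Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A network of qubits with uniform Heisenberg couplings moves a single excitation according to the Laplacian matrix of its underlying graph. Coutinho and Liu proved that such a network never achieves perfect state transfer if the graph is a tree on three or more vertices.

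We show that the obstruction is low edge-connectivity. If a connected graph has Laplacian perfect state transfer between two vertices that can be separated by deleting $k\leq 4$ edges, then it has at most $2^k$ vertices. The hypercubes attain this bound, and for $k=5$ there is no bound at all. We also prove that $K_2$, $C_4$ and $K_4$ minus an edge are the only connected outerplanar graphs with Laplacian perfect state transfer, and we confirm Severini's conjecture that the cube is the only connected cubic graph with perfect state transfer. Finally, we construct examples with $n$ vertices and only $n+O(n^{2/3})$ edges.
\end{abstract}

\section{Introduction}

Let $X$ be a connected simple graph with $n$ vertices and Laplacian matrix $L$, and write $\ee_u$ for the standard basis vector indexed by a vertex $u$. The \textit{continuous-time quantum walk} generated by $L$ is given by the unitary matrices
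\[U_L(t)=\exp(\ii tL).\]
There is \textit{Laplacian perfect state transfer} between distinct vertices $u$ and $v$ if $U_L(t)\ee_u$ is a scalar multiple of $\ee_v$ for some $t>0$. Physically, a state prepared at $u$ is recovered without error at $v$, in a network whose edges are Heisenberg interactions of equal strength (see Kay~\cite{Kay}). Using the adjacency matrix in place of $L$ gives \textit{adjacency perfect state transfer}. The two notions agree on regular graphs.

Coutinho and Liu~\cite{CL} proved that $K_2$ is the only tree with Laplacian perfect state transfer. Later work has varied the type of transfer or the Hamiltonian. Chan et al.~\cite{Chan} ruled out Laplacian fractional revival in trees on more than three vertices, Kirkland et al.~\cite{KMPPZ} treated weighted paths and certain symmetric weighted trees, and Osborne and Houck~\cite{OH} studied peak state transfer in trees. For the adjacency matrix, trees were settled by Coutinho, Juliano and Spier~\cite{CJS}, and unicyclic graphs by Song~\cite{Song}.

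Some bounds in terms of valency are also known. Only finitely many connected graphs of a given maximum degree admit Laplacian perfect state transfer~\cite{Chan}. Johnston et al.~\cite{Johnston} obtained the bound $n\leq 2^k$ for $k$-regular graphs with $k\leq 4$ that are Hadamard diagonalizable and have perfect state transfer at time $\pi/2$. Severini~\cite{Severini} proved that the cube is the only periodic connected cubic graph with perfect state transfer, and conjectured that periodicity is not needed.

Our main result (Corollary~\ref{cor:main}) is that if there is Laplacian perfect state transfer between $u$ and $v$, and these vertices can be separated by deleting $k\leq 4$ edges, then
\[n\leq 2^k.\]
Nothing else is assumed about the graph. The case $k=1$ already contains the theorem of Coutinho and Liu, and the case $k=2$ covers all unicyclic graphs and cacti. Both the bound and the range of $k$ are best possible: the $k$-cube gives equality, and there are arbitrarily large examples with $k=5$.

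The proof has two steps. We first bound $n$ when $u$ has degree at most four, which also settles Severini's conjecture. We then show that a separating cut with at most four edges cannot be smaller than the degree of $u$. For this we pass an electrical current from $u$ to $v$. Perfect state transfer forces the voltages at the other vertices to be small, while a narrow cut forces them to be large.

In the last sections we extend the theorem on trees to outerplanar graphs and to graphs with an odd number of spanning trees. We also show that it extends neither to weighted trees nor to graphs of average degree close to two.

\section{Laplacian Perfect State Transfer}

All graphs are connected. We write $\jj$ for the all-ones vector, $N(u)$ for the set of neighbours of $u$, and $\ee_S$ for the characteristic vector of a set $S$ of vertices. Let $L=\sum_r\lambda_rF_r$ be the spectral decomposition of $L$. The \textit{eigenvalue support} $\Lambda_u$ consists of the $\lambda_r$ with $F_r\ee_u\neq 0$. Given a second vertex $v$, let $\Lambda^+$ and $\Lambda^-$ consist of the $\lambda_r\in\Lambda_u$ with $F_r\ee_u=F_r\ee_v$ and $F_r\ee_u=-F_r\ee_v$, respectively.

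\begin{thm}[see \cite{CL}, Theorem 2.1]\label{thm:char}
There is Laplacian perfect state transfer between $u$ and $v$ if and only if $F_r\ee_u=\pm F_r\ee_v$ for all $r$, the elements of $\Lambda_u$ are integers, and, with $g=\gcd\Lambda_u$, the quotient $\lambda/g$ is even for $\lambda\in\Lambda^+$ and odd for $\lambda\in\Lambda^-$. \qed
\end{thm}

From now until the end of Section~\ref{sec:other}, we assume that $X$ has Laplacian perfect state transfer between $u$ and $v$. Put $\zz^\pm=\ee_u\pm\ee_v$. Then $F_r\zz^\pm$ equals $2F_r\ee_u$ if $\lambda_r\in\Lambda^\pm$, and is zero otherwise.

The next lemma is the Laplacian form of a parity argument known for adjacency matrices; see \cite[Theorem 14]{CJS2} and \cite[Section 2]{Song}.

\begin{lem}\label{lem:even}
The integer $g$ is even. In particular, every element of $\Lambda^-$ is at least $2$.
\end{lem}
\begin{proof}
The integer polynomials $p^\pm(x)=\prod_{\lambda\in\Lambda^\pm}(x-\lambda)$ satisfy $p^\pm(L)\zz^\pm=0$. If $g$ is odd, then modulo $2$ they are powers of $x$ and of $x+1$, and so they are coprime. But modulo $2$ the vectors $\zz^+$ and $\zz^-$ are equal and non-zero, so they cannot be annihilated by coprime polynomials.
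\end{proof}

Since $(F_r)_{uu}=(F_r)_{vv}$ for all $r$, the vertices $u$ and $v$ have the same degree, which we call $d$. Let $q$ be the number of their common neighbours. Let $\sigma=1$ if they are adjacent and $\sigma=0$ otherwise, and put
\[m=d+\sigma.\]
The weights $2(F_r)_{uu}$ form a probability distribution on each of $\Lambda^+$ and $\Lambda^-$, and the weight of $0\in\Lambda^+$ is $2/n$. We denote the expectations by $\E^+$ and $\E^-$. For a polynomial $f$,
\begin{equation}\label{eq:exp}
\E^\pm[f(\lambda)]=\tfrac12(\zz^\pm)^Tf(L)\zz^\pm=f(L)_{uu}\pm f(L)_{uv}.
\end{equation}
The means below, and the resulting bound on the degree, appear in Chan et al.~\cite{Chan}.

\begin{lem}\label{lem:moments}
The distribution on $\Lambda^\pm$ has mean $d\mp\sigma$ and variance $d-\sigma\pm q$. Moreover,
\begin{equation}\label{eq:mean}
d-\sigma\geq 2g\,(1-2/n).
\end{equation}
If $d-\sigma\leq 5$, then $g=2$, so that $\Lambda^+\subseteq\{0,4,8,\dots\}$ and $\Lambda^-\subseteq\{2,6,10,\dots\}$.
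\end{lem}
\begin{proof}
The first claim follows from (\ref{eq:exp}), as $L_{uv}=-\sigma$, $(L^2)_{uu}=d^2+d$ and $(L^2)_{uv}=q-2d\sigma$. The non-zero elements of $\Lambda^+$ are at least $2g$ and have total weight $1-2/n$, which gives (\ref{eq:mean}).

If $n=2$, then $g=2$. Otherwise $\Lambda^+$ has a non-zero element. No Laplacian eigenvalue exceeds $n$, so $n\geq 2g$, and (\ref{eq:mean}) gives $d-\sigma\geq 2g-2$. The last claim now follows from Lemma~\ref{lem:even}.
\end{proof}

Define
\[c=\frac{1}{\E^-[1/\lambda]},\qquad \yy=c\sum_{\lambda_r\in\Lambda^-}\frac{1}{\lambda_r}F_r\zz^-,\qquad Y=\sum_{x\neq u,v}y_x^2.\]
Then
\begin{equation}\label{eq:voltage}
L\yy=c\,\zz^-,\qquad y_u=1,\qquad y_v=-1,\qquad Y+2=2c^2\,\E^-[1/\lambda^2].
\end{equation}
If each edge is a unit resistor, then $\yy$ lists the voltages when $u$ and $v$ are held at $+1$ and $-1$, and $c$ is the total current. Thus $c$ is twice the effective conductance between $u$ and $v$.

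\begin{lem}\label{lem:ineq}
We have
\begin{enumerate}[(i)]
\item $Y\leq\dfrac{m+4}{m}\,c-\dfrac{m+2}{m^2}\,c^2-2$, and
\item $c\geq\dfrac{2(m+1)^2}{3m+5-2\sigma}$.
\end{enumerate}
If $g=2$, then also
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item $60\,Y\leq (m-18)c^2+92c-120$,
\item $120/c\leq m^2-17m+92-2\sigma-q$, and
\item $(8-m)c\leq 12$.
\end{enumerate}
Equality holds in (v) if and only if $\Lambda^-\subseteq\{2,6\}$, and in that case
\begin{equation}\label{eq:two}
y_x=\frac{1}{8-m}\big(\ee_{N(u)}-\ee_{N(v)}\big)_x\qquad\text{for all }x\neq u,v.
\end{equation}
\end{lem}
\begin{proof}
We know that $\E^-[\lambda]=m$ and $\E^-[\lambda^2]=m^2+m-2\sigma-q$, and that $\E^-[1/\lambda]=1/c$ and $\E^-[1/\lambda^2]=(Y+2)/(2c^2)$. The functions
\[\frac{(\lambda-2)(\lambda-m)^2}{\lambda^2}\qquad\text{and}\qquad\frac{(\lambda-2)(\lambda-m-1)^2}{\lambda}\]
are non-negative on $\Lambda^-$. Taking expectations gives (i) and, since $q\geq0$, also (ii). If $g=2$, then
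\[\frac{(\lambda-2)(\lambda-6)(\lambda-10)}{\lambda^2},\qquad\frac{(\lambda-2)(\lambda-6)(\lambda-10)}{\lambda},\qquad\frac{(\lambda-2)(\lambda-6)}{\lambda}\]
are non-negative on $\Lambda^-$ as well, and they give (iii), (iv) and (v). The last function has expectation zero precisely when $\Lambda^-\subseteq\{2,6\}$. Then $1/\lambda=(8-\lambda)/12$ on $\Lambda^-$, so $\yy=(c/12)(8I-L)\zz^-$, which yields (\ref{eq:two}).
\end{proof}

\section{Vertices of Small Degree}

We write $K_4-e$ for the complete graph on four vertices with one edge removed.

\begin{thm}\label{thm:degree}
If $d\leq 4$, then $n\leq 2^d$. If $d\leq 2$, then $X$ is $K_2$, $C_4$ or $K_4-e$. If $d$ is $3$ or $4$, then $q=0$, $\Lambda^-\subseteq\{2,6\}$, and $(d,\sigma)$ is $(3,0)$, $(4,0)$ or $(4,1)$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:moments}, $g=2$ and
\begin{equation}\label{eq:small}
n(4-d+\sigma)\leq 8.
\end{equation}
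As $m$ is the mean of $\Lambda^-$, we have $2\leq m\leq 5$. If $m=2$, then $\Lambda^-=\{2\}$, so the variance $2-2\sigma-q$ vanishes. Either $\sigma=d=1$ and $X=K_2$, or $\sigma=0$ and $d=q=2$. In the second case $n\leq 4$ by (\ref{eq:small}), so $X$ is $C_4$ or $K_4-e$.

Now let $m\geq 3$. We have
\[0\leq\E^-[(\lambda-2)(\lambda-6)]=(m-3)(m-4)-2\sigma-q.\]
This forces $\sigma=0$ if $m$ is $3$ or $4$, while $m=5$ means that $(d,\sigma)=(4,1)$. In all three cases $q=0$ and equality holds, so $\Lambda^-\subseteq\{2,6\}$. If $(d,\sigma)$ is $(3,0)$ or $(4,1)$, then $n\leq 8$ by (\ref{eq:small}).

It remains to treat $(d,\sigma)=(4,0)$. Both distributions have mean $4$ and variance $4$. On $\Lambda^-$ we have $(\lambda-4)^3=4(\lambda-4)$, so $\E^-[(\lambda-4)^3]=0$. The distance between $u$ and $v$ is at least three, so the $uv$-entry of $(L-4I)^3$ is minus the number of paths of length three joining them. By (\ref{eq:exp}), it follows that $\E^+[(\lambda-4)^3]\leq0$. Consider
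\[p(\lambda)=(\lambda-4)(\lambda-8)(\lambda-12)=(\lambda-4)^3-12(\lambda-4)^2+32(\lambda-4).\]
It is non-negative at all positive multiples of $4$, and $p(0)=-384$. Hence
\[-384\cdot\frac2n\leq\E^+[p(\lambda)]\leq-48,\]
that is, $n\leq16$.
\end{proof}

As a first application, we obtain the statement conjectured in~\cite{Severini}.

\begin{cor}
The cube is the only connected cubic graph with (adjacency or Laplacian) perfect state transfer.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:degree}, $\sigma=q=0$ and $n\leq 8$, so the vertex set is the disjoint union of $\{u,v\}$, $N(u)$ and $N(v)$. By (\ref{eq:two}), $\yy$ equals $1/5$ on $N(u)$ and $-1/5$ on $N(v)$. For $x\in N(u)$, the equation $(L\yy)_x=0$ says that $x$ has exactly two neighbours in $N(v)$, and the same holds with $u$ and $v$ exchanged. So the edges between $N(u)$ and $N(v)$ form a hexagon, and $X$ is the cube.
\end{proof}

\section{No Laplacian Perfect State Transfer across Small Cuts}

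Fix a set $S$ of vertices that contains $u$ but not $v$. The edges with exactly one end in $S$ form the \textit{cut}. Let $k$ be the number of these edges, and let $\ell$ be the number of them that are incident with neither $u$ nor $v$. The next lemma lets us bound $Y$ from below.

\begin{lem}\label{lem:test}
Let $P=N(u)\cap S$ and $Q=N(v)\setminus S$, and put
\[\ww=\ee_P-\ee_Q+\sum(\ee_a-\ee_b),\]
where the sum runs over the $\ell$ edges $ab$ with $a\in S\setminus\{u\}$ and $b\notin S\cup\{v\}$. Then $\ww$ vanishes at $u$ and $v$, and
\[\ww^T\yy=2d-k+\sigma+\ell-c,\qquad \|\ww\|^2\leq 2d-k-\sigma+6\ell+\ell^2.\]
\end{lem}
\begin{proof}
The first assertion is clear. There are $2d$ incidences of edges with $u$ or $v$, and $k-\ell+\sigma$ of them involve edges of the cut. Thus $|P|+|Q|=2d-k+\ell-\sigma$.

Evaluating $L\yy=c\,\zz^-$ at $u$, at $v$, and summed over $S$, we get
\[\sum_{b\in N(u)}(1-y_b)=c,\qquad\sum_{a\in N(v)}(y_a+1)=c,\qquad\sum_{\substack{ab\in E(X)\\ a\in S,\ b\notin S}}(y_a-y_b)=c.\]
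Add the first two equations and subtract the third. The edge $uv$, if present, contributes $2$, and the other edges of the cut at $u$ or $v$ cancel. What remains is
\[|P|+|Q|+2\sigma-\ww^T\yy=c,\]
which is the stated formula for $\ww^T\yy$.

Let $\ell_x$ count how many of the $\ell$ edges meet the vertex $x$. Then $\sum_x\ell_x=2\ell$. Since $X$ is simple, each of these edges $ab$ satisfies $\ell_a+\ell_b\leq\ell+1$, and summing over them gives $\sum_x\ell_x^2\leq\ell(\ell+1)$. Now $|w_x|$ equals $1+\ell_x$ on $P\cup Q$ and $\ell_x$ elsewhere, so
\[\|\ww\|^2\leq|P|+|Q|+4\ell+\ell(\ell+1).\qedhere\]
\end{proof}

\begin{thm}\label{thm:cut}
Every cut separating $u$ from $v$ has at least $\min\{d,5\}$ edges.
\end{thm}
\begin{proof}
Suppose that $k\leq4$ and $k<d$. We first show that $d=k+1$ and $k\in\{3,4\}$.

As $\ww$ vanishes at $u$ and $v$, expanding $\sum_{x\neq u,v}(5y_x-w_x)^2\geq0$ gives $25Y\geq10\,\ww^T\yy-\|\ww\|^2$. By Lemma~\ref{lem:test}, and because $0\leq\ell\leq4$,
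\[25Y+10c\geq18d-9k+11\sigma+4\ell-\ell^2\geq18d-9k+11\sigma.\]
On the other hand, applying Lemma~\ref{lem:ineq}(i) and maximizing the resulting quadratic in $c$,
\[25Y+10c\leq\frac{(7m+20)^2}{4(m+2)}-50=\frac{49m-18}{4}+\frac{9}{m+2}.\]
Together, these inequalities give
\begin{equation}\label{eq:reduce}
23d-36k-5\sigma+18\leq\frac{36}{m+2}.
\end{equation}
The right side is at most $9$. If $k\leq2$, then $d\geq k+1$ makes the left side at least $10$. If $k=3$ and $d\geq5$, the left side is at least $20$. If $k=4$ and $d\geq6$, the left side is at least $7$ and the right side is at most $9/2$. So indeed $d=k+1$ and $k\in\{3,4\}$.

It follows that $g=2$ and $m\in\{4,5,6\}$. Put
\[\alpha=m+1-c,\qquad\beta=m+1-2\sigma,\qquad M=\frac{(m-18)c^2+92c-120}{60}.\]
By Lemma~\ref{lem:ineq}(iii) we have $0\leq Y\leq M$. Lemma~\ref{lem:test} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:cs}
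(\alpha+\ell)^2=(\ww^T\yy)^2\leq\|\ww\|^2\,Y\leq(\beta+6\ell+\ell^2)M,
\end{equation}
and therefore
\begin{equation}\label{eq:three}
(\alpha^2-\beta M)+2\ell(\alpha-3M)+\ell^2(1-M)\leq0.
\end{equation}
Here $M<1$, since $m\leq6$ and $-12c^2+92c-120<60$ for every real $c$. We check that the other two brackets are non-negative.

If $m=4$, then $c\leq3$ by Lemma~\ref{lem:ineq}(v). Hence $\alpha\geq2$ and $M\leq1/2$, while $\beta\leq5$. Both brackets are positive.

If $m=5$, then $c\leq4$ by Lemma~\ref{lem:ineq}(v), so $\alpha\geq2$ and
\[20(\alpha-3M)=(4-c)(60-13c)\geq0.\]
Thus $\alpha^2\geq2\alpha\geq6M\geq\beta M$, and the first inequality is strict unless $c=4$.

If $m=6$, then $\sigma=1$ and $\beta=5$, and Lemma~\ref{lem:ineq}(iv) gives $c\geq5$. Hence
\[5(\alpha-3M)=(c-5)(3c-13)\geq0,\qquad3(\alpha^2-\beta M)=6c^2-65c+177>0,\]
the last quadratic having negative discriminant.

So (\ref{eq:three}) can hold only if $m=5$, $c=4$ and $\ell=0$, and then equality holds throughout (\ref{eq:cs}). As $\ww^T\yy=2$, the vector $\ww$ is a non-zero multiple of $\yy$ on the vertices other than $u$ and $v$. Equality also holds in Lemma~\ref{lem:ineq}(v), so (\ref{eq:two}) applies. Since $\ell=0$ and $k\geq3$, some edge of the cut joins $u$ or $v$ to a third vertex $x$. By symmetry we may assume that it is $ux$, with $x\notin S$. If $x$ is adjacent to $v$, then $w_x=-1$ and $y_x=0$. If it is not, then $w_x=0$ and $y_x=1/3$. Both cases are impossible.
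\end{proof}

\begin{cor}\label{cor:main}
Suppose a connected graph on $n$ vertices has Laplacian perfect state transfer between two vertices that can be separated by deleting $k\leq4$ edges. Then $n\leq2^k$. If $k\leq2$, the graph is $K_2$, $C_4$ or $K_4-e$.
\end{cor}
\begin{proof}
Let $S$ be the component of $u$ after the deletion. Theorem~\ref{thm:cut} gives $d\leq k$, and Theorem~\ref{thm:degree} applies.
\end{proof}

By Menger's theorem, in a connected graph on more than $16$ vertices, Laplacian perfect state transfer occurs only between vertices joined by five edge-disjoint paths.

None of these numbers can be improved. The matrix $U_L(\pi/2)$ of $K_2$ exchanges its two vertices, and the walk on a Cartesian product is the tensor product of the walks on the factors. So the $k$-cube, which has $2^k$ vertices and valency $k$, has Laplacian perfect state transfer between antipodal vertices. Next, all Laplacian eigenvalues of $K_{4,4r}$ are multiples of $4$, so this graph has $U_L(\pi/2)=I$. Hence $K_{4,4r}\,\square\,K_2$ has Laplacian perfect state transfer between the two copies of any vertex of $K_{4,4r}$. It has $8r+8$ vertices, and $8r$ of them have degree five. Thus no bound on $n$ exists for $k=5$.

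\section{No Laplacian Perfect State Transfer in Outerplanar Graphs}

Two vertices of an outerplanar graph may be joined by many edge-disjoint paths, so Corollary~\ref{cor:main} does not decide this class. We use the fact that the effective conductance between them stays small. Recall that conductances in parallel add, that conductances $a$ and $b$ in series give $a*b=ab/(a+b)$, and that identifying vertices never decreases the conductance (see~\cite{DS}). We draw outerplanar graphs with their vertices on a circle and their edges as non-crossing chords.

\begin{lem}\label{lem:ear}
Let $H$ be an outerplanar graph, not necessarily connected, and let $x$ and $z$ be consecutive on the circle. The conductance between $x$ and $z$ in $H-xz$ is less than $1$. It is less than $2/3$ if $x$ has at most one neighbour other than $z$.
\end{lem}
\begin{proof}
We use induction on the number of vertices. If $x$ has no neighbour other than $z$, the conductance is zero. Otherwise list the vertices around the circle from $x$ to $z$, and let $a$ be the last neighbour of $x$ before $z$. No edge crosses $xa$, so $H-xz$ consists of the subgraphs induced by the arcs from $x$ to $a$ and from $a$ to $z$, joined in series. By induction each has conductance less than $2$ between its ends, and $2*2=1$. If $a$ is the only neighbour of $x$ other than $z$, the first subgraph has conductance $1$, and $1*2=2/3$.
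\end{proof}

\begin{thm}
The only connected outerplanar graphs with Laplacian perfect state transfer are $K_2$, $C_4$ and $K_4-e$.
\end{thm}
\begin{proof}
These three graphs have Laplacian perfect state transfer (see~\cite{CL}). By Theorem~\ref{thm:degree}, it suffices to show that $X$ is not outerplanar when $d\geq3$. Suppose that it is.

The vertices $u$ and $v$ divide the circle into two open arcs. Let $d_i$ be the number of neighbours of $u$ on arc $i$, so that $d_1+d_2=d-\sigma$. If $d_i>0$, let $a_i$ be the one nearest to $v$, and call the vertices of the arc strictly between $u$ and $a_i$ \textit{inner}. Let $H_i$ be the subgraph induced by them together with $u$ and $a_i$. All neighbours of an inner vertex of $H_i$ lie in $H_i$. Let $\kappa_i$ be the conductance between $u$ and $a_i$ in $H_i$, with $\kappa_i=0$ if $d_i=0$. By Lemma~\ref{lem:ear},
\[\kappa_i<2,\qquad\kappa_i<5/3\ \text{ if }d_i\leq2,\qquad\kappa_i\leq1\ \text{ if }d_i\leq1.\]

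Suppose first that $d\leq4$. By Theorem~\ref{thm:degree}, we have $q=0$, some $d_i$ is at least $2$, and (\ref{eq:two}) holds with $\theta=1/(8-m)\leq1/3$. On $H_i-u$, the vector $\yy$ equals $\theta$ at the neighbours of $u$ and $0$ elsewhere. Let $b$ be an inner neighbour of $u$ in $H_i$. The equation $(L\yy)_b=0$ forces $b$ to have a neighbour $x$ with $y_x=0$. Then $x$ is inner, so $\yy$ is non-negative at all its neighbours, and positive at $b$. This contradicts $(L\yy)_x=0$.

Now let $d\geq5$, and put $K=\kappa_1+\kappa_2$. Starting from $v$ instead of $u$, define two more subgraphs, their inner vertices, and a sum $K'$. As edges do not cross, no inner vertex of one of the four subgraphs lies in another. Identifying all vertices other than $u$, $v$ and the inner ones, we obtain
\[c\leq2(\sigma+K*K')\leq2\sigma+\max\{K,K'\}.\]
Both $K$ and $K'$ are less than $4$. They are less than $11/3$ if $d-\sigma=5$, and less than $10/3$ if $d-\sigma=4$.

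Let $\sigma=0$. If $m\geq6$, Lemma~\ref{lem:ineq}(ii) gives $c>4$. If $m=5$, Lemma~\ref{lem:ineq}(iv) gives $c\geq15/4>11/3$. Both are contradictions.

Let $\sigma=1$, so that $c<6$. Lemma~\ref{lem:ineq}(ii) gives $c\geq6$ if $m\geq8$, and Lemma~\ref{lem:ineq}(iv) does so if $m=7$. Hence $m=6$ and $d=5$, and
\[\frac{120}{24-q}\leq c<\frac{16}{3}.\]
This implies $q\leq1$. No edge crosses $uv$, so $c=2(1+C_1+C_2)$, where $C_i$ is the conductance between $u$ and $v$ through arc $i$. By Lemma~\ref{lem:ear} we have $C_i\leq\kappa_i*2<1$, and $C_i\leq\kappa_i*1<2/3$ if arc $i$ contains no common neighbour of $u$ and $v$. If $q=0$, this gives $c<14/3$, whereas $c\geq5$. If $q=1$, say that the common neighbour lies on arc $1$. Either $d_2\leq1$ and $C_1+C_2<1+1/2$, or $d_1\leq2$ and $C_1+C_2<10/11+2/3$. In both cases $c<170/33<120/23$, a contradiction.
\end{proof}

\section{Cut Vertices and Spanning Trees}\label{sec:other}

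Lemma~\ref{lem:even} excludes two more features of trees. The first argument follows the lines of Fiedler's study of eigenvectors at a cut vertex~\cite{Fiedler}.

\begin{thm}\label{thm:cutvertex}
No third vertex separates $u$ from $v$.
\end{thm}
\begin{proof}
Suppose that $u$ and $v$ lie in different components $B_u$ and $B_v$ of $X-x$. Let $\theta_u$ and $\theta_v$ be the least eigenvalues of the corresponding principal submatrices of $L$, and assume that $\theta_u\leq\theta_v$. Both are positive and have positive eigenvectors, and testing with the all-ones vector shows that $\theta_v\leq1$. We find an eigenvalue in $(0,1]$ with an eigenvector that is non-zero at $v$. As $\Lambda_v=\Lambda_u$, this contradicts Lemma~\ref{lem:even}.

If $\theta_u=\theta_v$, take a non-zero combination of the two positive eigenvectors whose sum over $N(x)$ vanishes, and extend it by zero. Otherwise let $\sum_\theta\theta G_\theta$ be the spectral decomposition of $L$ with row and column $x$ deleted, let $\sv=\ee_{N(x)}$, and put
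\[\xx(\lambda)=\sum_{\theta:\,G_\theta\sv\neq0}\frac{G_\theta\sv}{\theta-\lambda},\qquad f(\lambda)=\deg x-\lambda-\sv^T\xx(\lambda).\]
The function $f$ runs from $+\infty$ to $-\infty$ between consecutive poles, and both $\theta_u$ and $\theta_v$ are poles. So $f(\lambda)=0$ for some $\lambda\in(\theta_u,\theta_v)$. Extending $\xx(\lambda)$ by the entry $1$ at $x$ gives an eigenvector of $L$ for $\lambda$. It is positive on $B_v$, because $\lambda<\theta_v$ and a non-singular irreducible $M$-matrix has a positive inverse.
\end{proof}

Coutinho and Liu~\cite{CL} excluded graphs in which the number of vertices and the number of spanning trees are both odd. The condition on the vertices can be dropped.

\begin{thm}
If $X$ has an odd number of spanning trees, then $X=K_2$.
\end{thm}
\begin{proof}
Let $W$ be spanned by the rational vectors $F_r\zz^-$, and let $\Gamma=W\cap\Z^n$. Then $\Gamma/L\Gamma$ has order $\prod_{\lambda\in\Lambda^-}\lambda$. It maps naturally to the group of integer vectors orthogonal to $\jj$ modulo $L\Z^n$, whose order is the number $\tau$ of spanning trees (see~\cite[Chapter 14]{GR}).

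Suppose that $L\xx\in\Gamma$ with $\xx\in\Z^n$. Then $\xx=\xx'+\alpha\jj$ with $\xx'\in W$. As $W$ is orthogonal to $\zz^+$, we have $2\alpha=x_u+x_v\in\Z$, and $L\xx\in L\Gamma$ precisely when $\alpha\in\Z$. So the kernel of our map has order at most $2$, and $\prod_{\lambda\in\Lambda^-}\lambda$ divides $2\tau$.

If $\tau$ is odd, Lemma~\ref{lem:even} now shows that $|\Lambda^-|=1$, so $\zz^-$ is an eigenvector with an even eigenvalue. By the Matrix-Tree Theorem, the kernel of $L$ modulo $2$ is spanned by $\jj$. Hence $\zz^-\equiv\jj\pmod2$, and $n=2$.
\end{proof}

\section{Laplacian Perfect State Transfer in Graphs Close to Trees}

We end with two constructions that limit how far the theorem on trees can be extended.

First, the couplings must be uniform. Join $u$ and $v$ by an edge of weight $10$, and attach three leaves to each of them by edges of weight $3$. On the invariant subspaces generated by $\ee_u+\ee_v$ and $\ee_u-\ee_v$, the weighted Laplacian acts as
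\[\begin{pmatrix}9&-9\\-3&3\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}29&-9\\-3&3\end{pmatrix},\]
with eigenvalues $0,12$ and $2,30$. So $U_L(\pi/2)$ fixes the first vector and negates the second. This weighted tree has Laplacian perfect state transfer, in contrast with the weighted paths of~\cite{KMPPZ}.

Second, having few edges is not in itself an obstruction.

\begin{thm}
There are infinitely many connected graphs with Laplacian perfect state transfer that have $n$ vertices and $n+O(n^{2/3})$ edges.
\end{thm}
\begin{proof}
Let $r\geq12$ be a multiple of $4$, and put $h=(r-2)(3r-14)/4$, which is an integer. Join two non-adjacent vertices $u$ and $v$ to all vertices of a set $V_1$ of size $r-2$. Add a set $V_2$ of $h$ vertices, and join them in turn to successive blocks of eight vertices of $V_1$, taken cyclically. Every vertex of $V_1$ receives $8h/(r-2)=6r-28$ of these edges. Finally attach $r-1$ leaves to each vertex of $V_2$.

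On the vectors that are constant on $\{u,v\}$, on $V_1$, on $V_2$ and on the leaves, $L$ acts as
\[\begin{pmatrix}r-2&2-r&0&0\\-2&6r-26&28-6r&0\\0&-8&r+7&1-r\\0&0&-1&1\end{pmatrix}.\]
The eigenvalues of this matrix are $0$, $r-4$, $r$ and $6r-16$, all multiples of $4$. Also $\ee_u-\ee_v$ is an eigenvector of $L$ for $r-2$. So $U_L(\pi/2)$ fixes $\ee_u+\ee_v$ and negates $\ee_u-\ee_v$, and hence maps $\ee_u$ to $\ee_v$. The graph has $n=r(h+1)$ vertices and $n+7h+r-4$ edges, and $h$ is of order $r^2$.
\end{proof}

Two questions remain open here. We do not know whether Corollary~\ref{cor:main} holds for separating sets of $k$ vertices when $2\leq k\leq4$; Theorem~\ref{thm:cutvertex} settles only $k=1$. Nor can we show that the number of edges in excess of $n$ must tend to infinity, and we leave this as a conjecture.

\begin{conjecture}
For every integer $k$, only finitely many connected graphs $X$ with $|E(X)|\leq|V(X)|+k$ admit Laplacian perfect state transfer.
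\end{conjecture}

\end{document}
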